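\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\half{\tfrac12}
\def\Ah{{\hat A}}
\def\Bh{{\hat B}}
\def\alphab{\bar\alpha}
\def\CC{{\cal C}}
\def\DD{{\cal D}}
\def\EE{{\cal E}}
\def\HH{{\cal H}}
\def\NN{{\cal N}}
\def\PP{{\cal P}}
\def\QQ{{\cal Q}}
\def\Sc{{\cal S}}
\def\WW{{\cal W}}
\def\Cbf{{\bf C}}
\def\sbf{{\bf s}}
\def\esf{{\sf e}}
\def\fsf{{\sf f}}
\def\gsf{{\sf g}}
\def\sgn{\mathop{\rm sgn}}
\def\noinbf#1{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf BRST-BV Lagrangian for mixed-symmetry fields in AdS}

\vspace{1cm}
{\bf Abstract}
\end{center}

We construct two-derivative gauge-invariant Lagrangians for free bosonic fields in $AdS_{d+1}$, $d\geq3$, whose spin is an arbitrary Young diagram with at most $d/2$ rows. To this end we solve in closed form the defining equations of Metsaev's BRST-BV approach, which have so far been solved for totally symmetric fields. One formula covers massive, massless, partially-massless and continuous-spin fields. The BRST charge is extended from the Poincar\'e patch to arbitrary coordinates, with all AdS symmetries manifest. We prove that the BRST-BV action reduces to the light-cone gauge action. This fixes the physical spectrum, gives a necessary and sufficient condition for classical unitarity, and realizes the Brink--Metsaev--Vasiliev spectrum at the level of the action.

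\section{Introduction}

The BRST-BV method packs a free gauge theory, with all its gauge-for-gauge symmetries, into one nilpotent operator. In flat space, Siegel and Zwiebach obtained this operator for any spin by enlarging the light-cone spin algebra to an orthosymplectic superalgebra \cite{SZ,Siegel}. Mixed-symmetry fields in AdS are harder. Only part of their flat-space gauge symmetry survives \cite{M95}, and one AdS field generally corresponds to several flat-space fields \cite{BMV}.

In Ref.\cite{M26}, Metsaev developed an $osp(d,1|2)$ approach to fields in the Poincar\'e patch of $AdS_{d+1}$. The BRST charge is expressed there through a vector operator $B^\Ah$ subject to nonlinear defining equations. These equations were solved for totally symmetric fields, and the mixed-symmetry case was left open. The light-cone version of the equations \cite{M03} has been solved for mixed-symmetry fields in low dimensions \cite{M04,Mcsf}, while the recent extension of the light-cone approach in Ref.\cite{M26b} is worked out for totally symmetric fields.

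Other methods provide equations of motion for general diagrams \cite{BIS,Skv,AG1,AG2} and actions for massless fields \cite{ASV,CF}. Gauge-invariant Lagrangians for massive fields are known for diagrams with two rows \cite{Z09,RM} or two columns \cite{Z16}, and those for continuous-spin fields are known for two rows \cite{KZ}. To our knowledge, no such Lagrangian has been given for massive, partially-massless or continuous-spin AdS fields with a general diagram.

Our main goal is to provide it. We solve the defining equations for any number of rows up to the rank of $so(d)$ and find the kernel that makes the action real. We also strengthen the general approach of Ref.\cite{M26} in two ways: we remove its dependence on the Poincar\'e coordinates, and we compute the BRST cohomology.

Sec.~\ref{s2} contains our three general results. In Secs.~\ref{s3}, \ref{s4}, \ref{s5} they are applied to massive fields, to massless and partially-massless fields, and to continuous-spin fields. Sec.~\ref{s6} lists what remains open. Notation is collected in App.~\ref{aA}. The three general results are proved in Apps.~\ref{aB}, \ref{aC}, \ref{aD}. In App.~\ref{aE} we match our equations of motion with the Fierz--Pauli equations.

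\section{General BRST-BV Lagrangian and spin operators}\label{s2}

\noindent{\bf Defining equations}. We first recall the setting of Ref.\cite{M26}. Fields and antifields form a generating field $\Phi=\phi+\theta\phi_*$ with values in a spin space. This space carries the generators $M^{\Ah\Bh}$ of $osp(d,1|2)$ and a vector operator $B^\Ah$ such that
\be\label{def}
[B^\Ah,B^\Bh\}=\Big(\CC_2-\Cbf+\frac{d^2-3d+4}{2}\Big)M^{\Ah\Bh}-(M^3)^{[\Ah|\Bh\}}\,.
\ee
Here $\Cbf=\half M^{\Ah\Bh}M^{\Bh\Ah}$, and $\CC_2$ is the value of the second-order Casimir operator of $so(d,2)$. In the Poincar\'e patch the BRST charge is
\begin{align}
Q&=\theta\Big(\Box+\partial_z^2-\frac{A}{z^2}\Big)+M^{\eta A}\partial^A+\frac1{2z}[M^{\eta z},A]+\half M^{\eta\eta}\partial_\theta\,,\label{QP}\\
A&=\CC_2+\frac{d^2-1}{4}+\Cbf'-2\Cbf+2B^z\,,\label{Aop}
\end{align}
where $\Cbf'$ is the Casimir operator of the $osp(d-1,1|2)$ subalgebra.

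\noinbf{Lagrangian in arbitrary coordinates}. Let $\nabla^A$ be the Lorentz covariant derivative of AdS of unit radius, and let $\Cbf_L=\half M^{AB}M^{BA}$. Our action and gauge transformations are
\begin{align}
&S=\int d^{d+1}x\sqrt{|g|}\int d\theta\,\Phi^\dagger K\QQ\Phi\,,\qquad \delta\Phi=\QQ\,\Xi\,,\label{act}\\
&\QQ=\theta\DD+\Sc+\half M^{\eta\eta}\partial_\theta\,,\qquad
\DD:=\nabla^2+\Cbf_L-\CC_2\,,\qquad \Sc:=M^{\eta A}\nabla^A+B^\eta\,,\label{Qcov}
\end{align}
where $K$ is a constant kernel acting on the spin space.

\noinbf{Statement 1}. {\it Equations \eqref{def} imply $\QQ^2=0$. In the Poincar\'e patch,
\be\label{W}
W^{-1}\QQ W=Q\,,\qquad W=(1+2\theta M^{\rho z})\,z^{\,\frac{d-1}{2}-M^{\eta\rho}+2\theta\partial_\theta}\,.
\ee
If $\CC_2$ is real and the spin operators obey the conjugation rules \eqref{herm}, then $\QQ$ is Hermitian, and the substitution $\Phi\to W\Phi$ turns \eqref{act} into the action of Ref.\cite{M26}.}

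\noinbf{Field content}. Fix integers
\be
1\leq r\leq d/2\,,\qquad s_2\geq\ldots\geq s_r\geq s_{r+1}:=0\,.
\ee
As spin variables we take $r$ oscillators $\alpha_i^\Ah=(\alpha_i^A,\eta_i,\rho_i)$, and we set
\begin{align}
&M^{\Ah\Bh}=\sum_{i=1}^r\big(\alpha_i^\Ah\alphab_i^\Bh-(-)^{\varepsilon_\Ah\varepsilon_\Bh}\alpha_i^\Bh\alphab_i^\Ah\big)\,,\label{Mosc}\\
&E_{ij}=\alpha_i^\Ah\alphab_j^\Ah\,,\qquad t_{ij}=\alpha_i^\Ah\alpha_j^\Ah\,,\qquad \bar t_{ij}=\alphab_i^\Ah\alphab_j^\Ah\,.
\end{align}
The fields $\Phi$ and the gauge parameters $\Xi$ obey the algebraic constraints
\be\label{con}
\bar t_{ij}\Phi=0\quad(1\leq i,j\leq r)\,,\qquad (E_{jk}-s_j\delta_{jk})\Phi=0\quad(2\leq j\leq k\leq r)\,.
\ee
No Young or homogeneity condition involves the first oscillator.

The $E_{ij}$ generate a $gl(r)$ algebra commuting with $M^{\Ah\Bh}$. Let $\HH_\mu$ be the space of traceless polynomials in the oscillators whose $gl(r)$ type is the Young diagram $\mu=(\mu_1,\ldots,\mu_r)$. The projector $\Pi_\mu$ onto $\HH_\mu$ is given in \eqref{proj}. Let $V_\mu\subset\HH_\mu$ be the subspace selected by \eqref{con}. By the $gl(r)\to gl(r-1)$ branching rule, the diagrams that occur are
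\be\label{adm}
\mu_1\geq s_2\geq\mu_2\geq s_3\geq\ldots\geq s_r\geq\mu_r\geq0\,,
\ee
and $V_\mu$ is one copy of the traceless $osp(d,1|2)$ tensors with symmetry $\mu$. We write $\mu+1_i$ for $\mu$ with a box added to row $i$. A pair $(\mu,i)$ is called a {\it link} if both $\mu$ and $\mu+1_i$ satisfy \eqref{adm}.

\noinbf{Solution for spin operators}. The solution depends on two labels $p,q$ such that $p^2+q^2$ and $p^2q^2$ are real. To each link we attach the numbers $F(l_i)$ and $\NN_i>0$ defined by
\begin{align}
&l_i:=\mu_i-i+\frac d2\,,\qquad q_j:=s_j-j+\frac d2\,,\qquad F(l):=(l^2-p^2)(l^2-q^2)\,,\\
&\NN_i^2:=\frac{\prod_{j=2}^r(l_i+q_j)}{\prod_{j=1}^r(l_i+l_j+\delta_{ij})}\,.\label{Ni}
\end{align}
All factors in \eqref{Ni} are positive on links. Indeed, $l_1>\ldots>l_r\geq0$ and $q_j\geq 0$, while $l_i=q_j=0$ would require $i=j=r$ and $s_r=0$, in which case row $r$ has no links.

Deleting the links with $F(l_i)=0$ splits the set \eqref{adm} into connected components, which we call {\it multiplets}. Since $F(l_i)$ depends only on $\mu_i$, a multiplet $\Lambda$ is a product of intervals $\mu_i^{\min}\leq\mu_i\leq\mu_i^{\max}$, where $\mu_1^{\max}$ may be infinite. Our central result is the following.

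\noinbf{Statement 2}. {\it For every multiplet $\Lambda$, equations \eqref{def} hold on $V_\Lambda=\bigoplus_{\mu\in\Lambda}V_\mu$ with $M^{\Ah\Bh}$ as in \eqref{Mosc} and
\begin{align}
B^\Ah&=\sum_{(\mu,i)}\NN_i\,|F(l_i)|^{1/2}\Big(\Pi_\mu\,\alphab_1^\Ah\,\Pi_{\mu+1_i}+\sgn F(l_i)\;\Pi_{\mu+1_i}\,\alpha_1^\Ah\,\Pi_\mu\Big)\,,\label{B}\\
\CC_2&=p^2+q^2-\frac{d^2+(d-2)^2}{4}+\sum_{j=2}^rs_j(s_j+d-2j)\,,\label{C2}
\end{align}
where the sum in \eqref{B} runs over the links inside $\Lambda$. Define the kernel by
\be\label{K}
K\big|_{V_\mu}=\prod_{i=1}^r\ \prod_{m=\mu_i^{\min}}^{\mu_i-1}\sgn F\Big(m-i+\frac d2\Big)\,.
\ee
Then the form $\Phi^\dagger K\Phi$ is non-degenerate on $V_\Lambda$, and the conjugation rules \eqref{herm} hold.}

\noinbf{Physical spectrum}. Let $V_\mu^\perp$ be defined in the same way as $V_\mu$, but using only the transverse oscillators $\alpha_i^I$, $I=1,\ldots,d-1$. By Weyl's theorem \cite{GW}, $V^\perp_\mu$ is the irreducible $O(d-1)$ module with diagram $\mu$ if the first two columns of $\mu$ contain at most $d-1$ boxes, and it is zero otherwise. In the first case we call $\mu$ {\it physical}. A diagram \eqref{adm} is physical unless $r=d/2$ and $\mu_r\geq2$.

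\noinbf{Statement 3}. {\it Assume, as usual in the light-cone gauge, that $\partial^+$ is invertible. After an invertible field redefinition that is local in light-cone time, and the elimination of Lagrange multipliers and pure gauge variables, the action of a multiplet $\Lambda$ becomes\footnote{For infinite $\Lambda$ the redefinition acts on formal sums of component fields. The class of sums is specified in App.~\ref{aD}.}
\be\label{lc}
S_{\rm lc}=\int d^dx\,dz\;\phi_\perp^\dagger K\Big(\Box+\partial_z^2-\frac{A_\perp}{z^2}\Big)\phi_\perp\,,\qquad \phi_\perp\in\bigoplus_{\mu\in\Lambda}V_\mu^\perp\,.
\ee
Here $A_\perp$ is given by \eqref{Aop}, \eqref{B} with transverse oscillators. The BRST cohomology at ghost number zero is the space of solutions of \eqref{lc}, and $so(d,2)$ acts on it by the light-cone generators of Ref.\cite{M03}.}

\medskip
We add four comments.

\noinbf{i)} We call a field classically unitary if all kinetic terms in \eqref{lc} have the standard sign. The transverse Fock product is positive, and the physical diagrams of $\Lambda$, if there are any, form a product of intervals containing $\mu^{\min}$. Hence \eqref{K} gives the criterion
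\be\label{unit}
\text{classical unitarity}\iff F(l_i)>0\ \text{ on all links between physical diagrams of }\Lambda\,.
\ee

\noinbf{ii)} At ghost number zero, $\phi$ contains equal numbers of $\eta$'s and $\rho$'s, while $\phi_*$ contains one extra $\rho$. By $sp(2)$ representation theory, $M^{\eta\eta}$ maps the states with one extra $\rho$ bijectively onto the states with one extra $\eta$. Thus $\phi_*=-2(M^{\eta\eta})^{-1}\Sc\phi$ is auxiliary. Its elimination leaves an ordinary two-derivative gauge theory,
\be
{\cal L}=\sqrt{|g|}\,\phi^\dagger K\big(\DD+2\Sc(M^{\eta\eta})^{-1}\Sc\big)\phi\,,\qquad \delta\phi=\Sc\xi+\half M^{\eta\eta}\xi_*\,.
\ee

\noinbf{iii)} For $r=1$ we have $\NN_1^2=1/(2\mu_1+d-1)$, and \eqref{B} reduces, up to phases of the component fields, to the solutions in Secs.~3--5 of Ref.\cite{M26}.

\noinbf{iv)} The AdS radius $R$ is restored by $B^\eta\to B^\eta/R$ and $\Cbf_L-\CC_2\to(\Cbf_L-\CC_2)/R^2$. As $R\to\infty$ at fixed $p,q$, the action becomes a sum over $\mu\in\Lambda$ of the actions of massless fields in flat space \cite{SZ,Siegel}, taken with the signs \eqref{K}.

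\section{Massive fields}\label{s3}

Wave equations and unitarity bounds for mixed-symmetry fields go back to Ref.\cite{M95}. Gauge-invariant equations for massive fields were given in Refs.\cite{BIS,AG2}, and Lagrangians for special diagrams in Refs.\cite{Z09,RM,Z16}. We now treat a general diagram $\sbf=(s_1,\ldots,s_r)$, $s_r\geq1$, with lowest energy $E_0\geq d/2$. We denote by $h$ the number of rows of length $s_1$.

\noinbf{Field content}. We put
\be\label{pq}
p=E_0-\frac d2\,,\qquad q=s_1+\frac{d-2}{2}\,.
\ee
Then \eqref{C2} takes the required value $E_0(E_0-d)+\sum_{i=1}^rs_i(s_i+d-2i)$, and the links from $\mu_1=s_1$ to $\mu_1=s_1+1$ are deleted. On the links between diagrams with $\mu_1\leq s_1$, the numbers $l_k$ take the values
\be\label{lkt}
l_{k,t}=s_k-k-1-t+\frac d2\,,\qquad 1\leq k\leq r\,,\quad 0\leq t\leq s_k-s_{k+1}-1\,.
\ee
These values are distinct and lie in the interval $[0,q)$. The field is massive if $p$ differs from all of them. Its multiplet is
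\be\label{mult}
\Lambda:\qquad s_1\geq\mu_1\geq s_2\geq\mu_2\geq\ldots\geq s_r\geq\mu_r\geq0\,.
\ee
The physical diagrams in \eqref{mult} are exactly those in the restriction of the $O(d)$ module $\sbf$ to $O(d-1)$ \cite{GW}. By Statement 3, the action therefore propagates the polarizations of one massive spin-$\sbf$ field.

\noinbf{Classical unitarity}. On the links of \eqref{mult} we have $\sgn F(l)=\sgn(p^2-l^2)$, and the largest value of $l$ is $l_{h,0}$. Hence $K=1$ if
\be\label{bound}
E_0>s_1+d-h-1\,.
\ee
For $h<d/2$, the value $l_{h,0}$ occurs on a link between physical diagrams, so \eqref{bound} is also necessary for classical unitarity. This agrees with the group-theoretical bound \cite{M95}.

\noinbf{Fierz--Pauli equations}. Let $\Phi=\varphi\in V_\sbf$ be independent of $\theta,\eta_i,\rho_i$, so that $\varphi$ is a traceless Lorentz tensor with symmetry $\sbf$. We have $B^\eta\varphi=0$, because $\bar\eta_1\varphi=0$ and $\sbf$ is the largest diagram of $\Lambda$. Since $\Cbf_L\varphi=\sum_is_i(s_i+d+1-2i)\varphi$, the equation $\QQ\varphi=0$ amounts to
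\be\label{FP}
\Big(\nabla^2-E_0(E_0-d)+\sum_{i=1}^rs_i\Big)\varphi=0\,,\qquad \alphab_i^A\nabla^A\varphi=0\,.
\ee
These are the standard equations for the field $(E_0,\sbf)$. In App.~\ref{aE} we show that, for irrational $E_0$, every solution of $\QQ\Phi=0$ at ghost number zero with boundary momentum $k^a$, $k^+\ne0$, is gauge equivalent to a solution of \eqref{FP}. This confirms the identification \eqref{pq} independently of the Casimir operator.

\section{Massless and partially-massless fields}\label{s4}

Brink, Metsaev and Vasiliev conjectured that the flat limit of a unitary massless field is a definite collection of massless fields, and they constructed an action exhibiting this for the diagram $(2,1)$ \cite{BMV}. The conjecture and its non-unitary extension were treated at the level of field equations in Refs.\cite{BIS,Skv,AG1,AG2}. Here we obtain the corresponding actions.

\noinbf{Field content}. We keep \eqref{pq} and take $p=l_{k,t}$, that is,
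\be
E_0=s_k+d-k-1-t\,,\qquad 0\leq t\leq s_k-s_{k+1}-1\,.
\ee
The field is massless for $t=0$ and partially-massless for $t>0$. The links from $\mu_k=s_k-t-1$ to $\mu_k=s_k-t$ are now deleted, so the set \eqref{mult} splits in two. The part containing $\sbf$ is
\be\label{multg}
\Lambda:\qquad s_k-t\leq\mu_k\leq s_k\,,\qquad s_{i+1}\leq\mu_i\leq s_i\quad(i\neq k)\,.
\ee
The action is given by \eqref{act}, \eqref{B}, \eqref{K} on this multiplet. Solutions of \eqref{FP} again solve its equations of motion.

\noinbf{i)} Let $k<d/2$. By \eqref{unit}, the field is classically unitary if and only if no link of \eqref{multg} has $l>p$. This happens precisely for $t=0$, $k=h$.

\noinbf{ii)} For $t=0$, $k=h$, the set \eqref{multg} consists of the diagrams \eqref{mult} in which the upper $h$ rows of $\sbf$ are intact. This is the Brink--Metsaev--Vasiliev spectrum. By comment iv) in Sec.~\ref{s2}, our action has a smooth flat limit equal to the sum of the actions of these fields.

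\noinbf{iii)} For example, for $\sbf=(2,1)$ and $E_0=d$, the multiplet is $\{(2,1),(2,0)\}$. Its only link has $\NN_2^2=1/(d-1)$ and $F=6(d-1)(d-2)$. Hence $K=1$, $\CC_2=3(d-1)$, and
\be
B^\Ah=\sqrt{6(d-2)}\,\big(\Pi_{(2,0)}\alphab_1^\Ah\Pi_{(2,1)}+\Pi_{(2,1)}\alpha_1^\Ah\Pi_{(2,0)}\big)\,.
\ee

\section{Continuous-spin fields}\label{s5}

The totally symmetric continuous-spin field in AdS and the labels $p,q$ were introduced in Refs.\cite{M16}. Mixed-symmetry versions were studied in the light-cone gauge in low dimensions \cite{Mcsf} and in the frame-like approach for two rows \cite{KZ}.

\noinbf{Field content}. In our setting, continuous-spin fields are the infinite multiplets. If $F$ vanishes on no link, the multiplet is the whole set \eqref{adm}. The field is then labelled by $p$, $q$ and the integers $s_2,\ldots,s_r$. On its links, $l$ takes the values
\be\label{lcsf}
l_{k,t}\quad(k\geq2)\qquad\text{and}\qquad s_2+\frac{d-2}{2}+m\,,\quad m=0,1,2,\ldots\,.
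\ee

\noinbf{Classical unitarity}. For $r=d/2$, discard from \eqref{lcsf} the values $l_{r,t}\geq1$, which belong to links ending on unphysical diagrams. By \eqref{unit}, the field with multiplet \eqref{adm} is classically unitary in exactly two cases:

\noinbf{i)} $p^2$ and $q^2$ are non-real and complex conjugate to each other;

\noinbf{ii)} $p^2$ and $q^2$ are real, and the closed interval between them contains no $l^2$ with $l$ in \eqref{lcsf}.

\medskip
If $F$ vanishes on some links, one obtains shortened infinite multiplets. Statements 1--3 and the criterion \eqref{unit} apply to them as well.

\section{Conclusions}\label{s6}

We solved the defining equations of Ref.\cite{M26} for mixed-symmetry bosonic fields, wrote the BRST-BV action in arbitrary coordinates of AdS, and reduced it to the light-cone gauge. The couplings between all component fields are given by the single product formula \eqref{Ni}, \eqref{B}.

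Several problems remain. Our fields obey the algebraic constraints \eqref{con}, and we have not developed an unconstrained version. For even $d$ and $d/2$ rows we describe the sum of the two chiralities. We have not treated fermions, and we do not claim that \eqref{B} exhausts all solutions of \eqref{def}. Finally, classical unitarity concerns the signs of kinetic terms; boundary conditions and modes with $k^+=0$ require a separate analysis.

\appendix

\section{Notation and conventions}\label{aA}

We follow Ref.\cite{M26}. The indices $A=(a,z)$ and $a$ refer to $so(d,1)$ and $so(d-1,1)$, with mostly positive metric. The Poincar\'e metric is $z^{-2}(dx^adx^a+dz^2)$, and $\Box=\partial^a\partial^a$. Light-cone indices are $a=(+,-,m)$ and $I=(m,z)$, with $\eta^{+-}=1$. The index $\Ah=(A,\eta,\rho)$ has parity $\varepsilon_\Ah=(0,1,1)$. Adjacent indices are contracted by
\be\label{contr}
X^\Ah Y^\Ah=X^AY^A-X^\eta Y^\rho+X^\rho Y^\eta\,.
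\ee
The matrix powers $M^2$, $M^3$ are formed with \eqref{contr}, and $[\Ah|\Bh\}$ denotes graded antisymmetrization with unit weight.

The annihilation operators are $\alphab_i^\Ah=(\alphab_i^A,\bar\eta_i,-\bar\rho_i)$. They satisfy $[\alphab_i^A,\alpha_j^B]=\delta_{ij}\eta^{AB}$ and $\{\bar\rho_i,\eta_j\}=\{\bar\eta_i,\rho_j\}=\delta_{ij}$. Hermitian conjugation sends $\alpha_i^A,\eta_i,\rho_i$ to $\alphab_i^A,\bar\eta_i,\bar\rho_i$ and fixes $\theta$, $\partial_\theta$. Thus $E_{ij}^\dagger=E_{ji}$ and $t_{ij}^\dagger=\bar t_{ij}$.

In the appendices we abbreviate
\be
S^A=M^{\eta A},\quad R^A=M^{\rho A},\quad \esf=M^{\eta\eta},\quad \fsf=M^{\rho\rho},\quad \gsf=-M^{\eta\rho}\,.
\ee
The operator $\gsf$ counts $\eta$'s minus $\rho$'s, and ghost number means the eigenvalue of $\gsf+\theta\partial_\theta$. For any Lorentz vector, $[M^{AB},X^C]=\eta^{BC}X^A-\eta^{AC}X^B$. We also use
\begin{align}
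&\{S^A,S^B\}=-\eta^{AB}\esf\,,\quad \{R^A,R^B\}=-\eta^{AB}\fsf\,,\quad \{S^A,R^B\}=\eta^{AB}\gsf-M^{AB}\,,\nonumber\\
&[\esf,S^A]=0\,,\quad [\esf,R^A]=2S^A\,,\quad [\esf,\fsf]=-4\gsf\,,\label{osp}\\
&[S^A,B^B]=\eta^{AB}B^\eta\,,\quad \{R^A,B^\eta\}=B^A\,,\quad \{S^A,B^\eta\}=[\esf,B^\eta]=0\,.\nonumber
\end{align}
With $\Cbf_L'=\half M^{ab}M^{ba}=\Cbf_L+M^{za}M^{za}$, the Casimir operators are
\be\label{cas}
\Cbf=\Cbf_L+2S^AR^A+\esf\fsf-\gsf(\gsf+d-1)\,,\qquad
\Cbf'=\Cbf_L'+2S^aR^a+\esf\fsf-\gsf(\gsf+d-2)\,.
\ee
The conjugation rules with respect to the form $\Phi^\dagger K\Phi$ are
\be\label{herm}
M^{AB},\ S^A,\ \gsf,\ B^\rho\ \text{ anti-Hermitian}\,;\qquad R^A,\ \esf,\ \fsf,\ B^A,\ B^\eta\ \text{ Hermitian}\,.
\ee
In Apps.~\ref{aB}, \ref{aD}, adjoints of operators are taken with respect to this form.

\section{Covariant BRST charge}\label{aB}

Here we prove Statement 1.

\noinbf{Nilpotency}. From \eqref{contr} and \eqref{osp},
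\begin{align}
&(M^2)^{A\eta}=-M^{AB}S^B-S^A\gsf-R^A\esf\,,\qquad (M^2)^{\eta\eta}=\tfrac{d-3}{2}\,\esf\,,\nonumber\\
&(M^2)^{\rho\eta}=-R^AS^A-\gsf^2+\fsf\esf\,,\\
&(M^3)^{\eta\eta}=S^A(M^2)^{A\eta}-\esf\,(M^2)^{\rho\eta}-\gsf\,(M^2)^{\eta\eta}\,.\nonumber
\end{align}
We move $\esf$ to the left, using $S^AS^A=-\frac{d+1}2\esf$ and $M^{AB}S^B=S^BM^{AB}+dS^A$. Comparing the result with \eqref{cas}, we find
\be
(M^3)^{\eta\eta}=-S^AS^BM^{AB}+\esf\Big(\Cbf_L-\Cbf+\frac{d^2-3d+4}{2}\Big)\,.
\ee
The $\eta\eta$ component of \eqref{def} therefore reads
\be
2B^\eta B^\eta=\esf\,(\CC_2-\Cbf_L)+S^AS^BM^{AB}\,.
\ee
On the other hand, $[\nabla^A,\nabla^B]\Phi=-M^{AB}\Phi$ gives $2(S^A\nabla^A)^2=-\esf\nabla^2-S^AS^BM^{AB}$. Adding the two relations, we obtain $\Sc^2=-\half\esf\DD$. Next,
\be\label{Lich}
[\nabla^2,S^A\nabla^A]=2S^AM^{AB}\nabla^B-d\,S^A\nabla^A=-[\Cbf_L,S^A\nabla^A]\,.
\ee
Since $B^\eta$ is a constant Lorentz scalar, it follows that $[\DD,\Sc]=0$. Finally, $\esf$ commutes with $\DD$ and $\Sc$. These relations give $\QQ^2=0$. Hermiticity follows term by term from \eqref{herm}.

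\noinbf{Poincar\'e patch}. In the frame $dx^A/z$, the derivative acts on $\Phi$ as $z\partial^A+M^{zA}$. With $\vartheta=z\partial_z$,
\begin{align}
\DD&=z^2\Box+2zM^{za}\partial^a+\vartheta(\vartheta-d)+\Cbf_L'-\CC_2\,,\label{DP}\\
\Sc&=zS^a\partial^a+S^z\vartheta+S^aM^{za}+B^\eta\,.
\end{align}
Conjugation by the first factor of $W$ turns $\QQ$ into
\be
\theta\big(\DD-2\{\Sc,R^z\}-2R^z\esf R^z\big)+\Sc+\esf R^z-2\theta\partial_\theta S^z+\half\esf\partial_\theta\,,
\ee
where
\be
\{\Sc,R^z\}=zM^{za}\partial^a+\gsf\vartheta-S^aR^a+M^{za}M^{za}+B^z\,,\qquad R^z\esf R^z=-\half\esf\fsf-2S^zR^z\,.
\ee
Conjugation by the second factor multiplies $\theta$ by $z^{-2}$, $\partial_\theta$ by $z^2$, and an operator of $\gsf$-charge $j$ by $z^{-j}$. It also shifts $\vartheta$ by $\frac{d-1}2+\gsf+2\theta\partial_\theta$. The result is
\begin{align}
&W^{-1}\QQ W=\theta(\Box+\partial_z^2-z^{-2}A)+S^A\partial^A+z^{-1}L^\eta+\half\esf\partial_\theta\,,\nonumber\\
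&A=\CC_2+\tfrac{d^2-1}{4}+2B^z+\gsf(\gsf+d)-\Cbf_L'+2M^{za}M^{za}-2S^aR^a-4S^zR^z-\esf\fsf\,,\\
&L^\eta=B^\eta+S^aM^{za}+\esf R^z+S^z\big(\gsf+\tfrac{d-1}{2}\big)\,.\nonumber
\end{align}
By \eqref{cas}, this $A$ coincides with \eqref{Aop}. From $\Cbf'=\Cbf+M^{za}M^{za}-2S^zR^z+\gsf$ and \eqref{osp} we get $\half[S^z,A]=L^\eta$. This proves \eqref{W}.

The operators $\theta R^z$, $\gsf$ and $2\theta\partial_\theta-1$ are anti-Hermitian. Hence $W^\dagger W=z^{d+1}=1/\sqrt{|g|}$, and the two actions coincide.

The same conjugation takes the Lie derivatives along Killing vectors, which commute with $\QQ$, to the generators of Ref.\cite{M26}. We will need $P^a=\partial^a$ and
\be\label{Ka}
K^a=-\half x^Bx^B\partial^a+x^a\Big(x^B\partial^B+\frac{d-1}{2}+\gsf+2\theta\partial_\theta\Big)+M^{aB}x^B+2\theta R^a\,.
\ee

\section{Derivation of the spin operators}\label{aC}

Here we prove Statement 2. We construct a vector $u$ with commuting components and deform it twice. We drop hats and write formulas as for $so(n)$. The computations use only permutations of indices, the invariant metric and its trace $n$. With the usual sign rule they are therefore identities for $osp(d,1|2)$, where $n$ is the supertrace, $n=d-1$.

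\noinbf{Step 1. Separation of traces}. Tensor modules of $osp(d,1|2)$ need not be completely reducible, so the existence of $\Pi_\mu$ has to be proved. For the bosonic analogue of this step see Ref.\cite{Lav}, and for a single supervector see Ref.\cite{Cou}.

Let $\PP$ be the space of all polynomials in the oscillators, and let $\HH=\bigoplus_\mu\HH_\mu$. The operators $t_{ij}$, $\bar t_{ij}$ and $E_{ij}+\frac n2\delta_{ij}$ generate $sp(2r)$. Normal ordering gives
\be\label{Howe}
\Cbf=\sum_{j,k}:\!E_{jk}E_{kj}\!:+\,(n-1)\sum_jE_{jj}-\Omega\,,\qquad \Omega:=\sum_{j,k}t_{jk}\bar t_{jk}\,.
\ee
Up to a constant, the right-hand side is the quadratic Casimir element of $sp(2r)$. On vectors of $gl(r)$ type $\mu$ it equals $c(\mu)-\Omega$, where
\be\label{cmu}
c(\mu)=\sum_i\mu_i(\mu_i+d-1-2i)\,,\qquad c(\mu+1_i)-c(\mu)=2l_i\,.
\ee
Because $r\leq d/2$, we have $l_i\geq0$, with equality only for the first box of row $d/2$. Therefore
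\be\label{pos}
c(\mu)>c(\kappa)\qquad\text{whenever}\quad \kappa\subset\mu\,,\quad |\mu|-|\kappa|\geq2\,,
\ee
where $|\mu|$ is the number of boxes. We claim that multiplication defines an isomorphism
\be\label{sep}
\mathbb C[t_{ij}]\otimes\HH\ \cong\ \PP\,.
\ee

The left-hand side is the $sp(2r)$ module induced from $\HH$, and multiplication is a module map. The Casimir element equals $c(\kappa)$ on $\mathbb C[t]\otimes\HH_\kappa$. By the Pieri rule, a vector of type $\mu$ and of degree $k$ in $t$ occurs there only if $\kappa\subset\mu$ and $|\mu|=|\kappa|+2k$. On such a vector $\Omega=c(\mu)-c(\kappa)$. By \eqref{pos}, the kernel of $\Omega$ is thus $1\otimes\HH$. Now consider an element of lowest degree in the kernel of multiplication. It is annihilated by all $\bar t_{ij}$, so it lies in $1\otimes\HH$ and must vanish. This proves injectivity.

For surjectivity we use induction on the degree. In each degree, $\HH$ is the orthogonal complement of $\sum t_{ij}\PP$ for the non-degenerate Fock product, so the two spaces have complementary dimensions. By the induction hypothesis and injectivity, their intersection is zero. This proves \eqref{sep}.

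Let $Y_\mu$ be the projector onto the $gl(r)$ type $\mu$. We have shown that $\Omega$ is diagonalizable and that
\be\label{proj}
\Pi_\mu=Y_\mu\prod_{\kappa\subset\mu,\ |\mu|-|\kappa|=2,4,\ldots}\Big(1-\frac{\Omega}{c(\mu)-c(\kappa)}\Big)\,.
\ee
This projector is Hermitian, and so is the projector onto the $gl(r-1)$ highest-weight vectors selected by \eqref{con}. Hence the Fock product is non-degenerate on each $V_\mu$, and different $V_\mu$ are orthogonal.

\noinbf{Step 2. A vector with commuting components}. Using \eqref{sep}, define $\pi:\PP\to\HH$ by the substitution $t_{ij}\to\delta_{i1}\delta_{j1}$. Its kernel is the ideal generated by $t_{ij}-\delta_{i1}\delta_{j1}$, and it commutes with $M^{AB}$ and with $E_{jk}$, $j,k\geq2$. Hence $u^A:=\pi\alpha_1^A$ is a vector operator on $V=\bigoplus_\mu V_\mu$, and
\be
[u^A,u^B]=0\,,\qquad u^Au^A=1\,.
\ee
We claim that
\be\label{u}
u^A=\sum_{(\mu,i)}\big(\Pi_{\mu+1_i}\alpha_1^A\Pi_\mu+\NN_i^2\,\Pi_\mu\alphab_1^A\Pi_{\mu+1_i}\big)\,.
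\ee

The part that raises the degree is clear from the definition of $\pi$. To find the rest, we note that any vector operator satisfies
\be\label{adC}
\half[\Cbf,X^A]=X^CM^{AC}+\tfrac{n-1}{2}X^A\,.
\ee
In particular,
\be\label{adCa}
\half[\Cbf,\alpha_k^A]=\sum_j\alpha_j^AE_{kj}+\tfrac{d-2}{2}\alpha_k^A-\sum_jt_{kj}\alphab_j^A\,.
\ee
Fix diagrams $\lambda,\mu$ with $|\mu|<|\lambda|$, and let $v_k$ be the standard basis of $\mathbb C^r$. On $\mathbb C^r\otimes\HH_\lambda$ define
\be
Z(v_k\otimes\psi)=\Pi_\mu\pi\alpha_k^A\psi\,,\qquad \EE(v_k\otimes\psi)=\sum_jv_j\otimes E_{kj}\psi\,.
\ee
Acting with \eqref{adCa} on $\psi$ and applying $\Pi_\mu\pi$, we obtain
\be\label{Zeq}
Z(\EE+w)(v_k\otimes\psi)=\delta_{k1}\Pi_\mu\alphab_1^A\psi\,,\qquad w=\tfrac{d-2}{2}+\half\big(c(\lambda)-c(\mu)\big)\,.
\ee
On the component of type $\lambda+1_j$, the split Casimir operator $\EE$ equals $\lambda_j-j+1$, so that $\EE+w=\half(c(\lambda+1_j)-c(\mu))$. By \eqref{sep}, $Z$ vanishes on this component unless $\mu\subset\lambda+1_j$, and then $\EE+w>0$ by \eqref{pos}. The right-hand side of \eqref{Zeq} vanishes unless $\lambda=\mu+1_i$ for some $i$. So $Z=0$ except in that case, where $\EE+w$ is invertible and
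\be
\Pi_\mu u^A\psi=\Pi_\mu\alphab_1^A\,[(\EE+w)^{-1}]_{11}\,\psi\,,\qquad w=l_i(\mu)+\tfrac{d-2}{2}\,.
\ee

We now use a standard identity, which is Cramer's rule for the Capelli determinant (see Secs.~1.9 and 7.1 of Ref.\cite{Molev}). If $\psi$ has type $\lambda$ under $gl(r)$ and type $(s_2,\ldots,s_r)$ under the $gl(r-1)$ acting on the indices $2,\ldots,r$, then
\be
[(\EE+w)^{-1}]_{11}\,\psi=\frac{\prod_{j=2}^r(w+s_j-j+1)}{\prod_{j=1}^r(w+\lambda_j-j+1)}\,\psi\,.
\ee
For our $w$ and $\lambda=\mu+1_i$, this ratio is $\NN_i^2$. This proves \eqref{u}.

\noinbf{Step 3. Two deformations}. Let a vector operator satisfy $[X^A,X^B]=\sigma M^{AB}$ with constant $\sigma$. For a number $y$, put $\widetilde X^A=yX^A+\half[\Cbf,X^A]$. Then
\be\label{MT}
[\widetilde X^A,\widetilde X^B]=\Big(X^CX^C+\sigma y^2+\sigma\frac{(n-1)(n-3)}{4}\Big)M^{AB}-\sigma(M^3)^{[A|B]}\,.
\ee
For $\sigma=0$ this is the Gell-Mann formula \cite{Her}. For $\sigma=1$ it is the $M$-$T$ pair relation of Ref.\cite{M04} and App.~F of Ref.\cite{M26}. To verify it, use \eqref{adC} to write $\widetilde X^A=L^A+(y+\frac{n-1}2)X^A$ with $L^A=X^CM^{AC}$. Since $(M^2)^{AB}-(M^2)^{BA}=(n-2)M^{AB}$, we have
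\begin{align}
&[L^A,X^B]=\sigma(M^2)^{BA}+X^BX^A-\eta^{AB}X^CX^C\,,\nonumber\\
&[L^A,X^B]+[X^A,L^B]=-\sigma(n-1)M^{AB}\,,\\
&[L^A,L^B]=-\sigma(M^3)^{AB}+\sigma(n-1)(M^2)^{AB}+X^CX^CM^{AB}+\eta^{AB}X^CL^C\,.\nonumber
\end{align}
Antisymmetrizing the last line and collecting terms gives \eqref{MT}.

We apply \eqref{MT} twice, defining
\be\label{two}
T^A=q\,u^A+\half[\Cbf,u^A]\,,\qquad B_0^A=p\,T^A+\half[\Cbf,T^A]\,.
\ee
The first application gives $[T^A,T^B]=M^{AB}$. For the second we need $T^AT^A$. With $L^A=u^CM^{AC}$ we have $u^AL^A=0$ and $L^Au^A=1-n$, so
\be
T^AT^A=L^AL^A+q^2-\tfrac14(n-1)^2\,,\qquad L^AL^A=\pi\,\alpha_1^C\alpha_1^BM^{AC}M^{AB}\,.
\ee
We normal order the last expression and replace each $t_{ij}$, which then stands on the left, by $\delta_{i1}\delta_{j1}$. Doing the same in \eqref{Howe}, we find
\begin{align}
L^AL^A&=\pi\Big(:\!E_{11}^2-2\sum_jE_{j1}E_{1j}\!:+\,\bar t_{11}-(n-2)E_{11}-\sum_jE_{jj}\Big)\,,\\
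\Cbf&=\pi\Big(\sum_{j,k}:\!E_{jk}E_{kj}\!:-\,\bar t_{11}+(n-1)\sum_jE_{jj}\Big)\,.
\end{align}
All terms carrying the index 1 cancel in the sum. On $V$ this leaves
\be
L^AL^A+\Cbf=\sum_{j,k\geq2}:\!E_{jk}E_{kj}\!:+\,(n-2)\sum_{j\geq2}E_{jj}=\sum_{j\geq2}s_j(s_j+d-2j)\,.
\ee
Thus $T^AT^A=\CC_2-\Cbf-p^2+\frac{d^2}4$, with $\CC_2$ given in \eqref{C2}. Relation \eqref{MT} with $X=T$, $\sigma=1$, $y=p$ is now exactly \eqref{def} for $B_0^A$.

\noinbf{Step 4. Hermitian form of the solution}. By \eqref{cmu}, \eqref{u} and \eqref{two},
\be
B_0^A=\sum_{(\mu,i)}\Big((p+l_i)(q+l_i)\,\Pi_{\mu+1_i}\alpha_1^A\Pi_\mu+(p-l_i)(q-l_i)\,\NN_i^2\,\Pi_\mu\alphab_1^A\Pi_{\mu+1_i}\Big)\,.
\ee
The product of the two coefficients on a link is $F(l_i)\NN_i^2$. Suppose it vanishes at $\mu_i=m$. Then one of the subspaces $\mu_i\leq m$ and $\mu_i>m$ is invariant, and \eqref{def} holds on this subspace and on the quotient. Repeating the argument, we see that every $V_\Lambda$ is a subquotient of $V$. Hence \eqref{def} holds on $V_\Lambda$ when only the links inside $\Lambda$ are kept.

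Inside $\Lambda$ no coefficient vanishes, and on each link \eqref{B} has the same product of coefficients as $B_0^A$. The two operators are therefore related by a rescaling of the spaces $V_\mu$, provided the ratio of their raising coefficients has the same product along the two paths from $\mu$ to $\mu+1_i+1_k$, $i\neq k$. This ratio is $\NN_i$ times a function of $l_i$ alone. The condition holds because
\be
\frac{\NN_k^2(\mu+1_i)}{\NN_k^2(\mu)}=\frac{l_i+l_k}{l_i+l_k+1}
\ee
is symmetric in $i,k$. So \eqref{B} solves \eqref{def}.

Finally, $K$ commutes with $M^{AB}$, and its values on $V_{\mu+1_i}$ and $V_\mu$ differ by the factor $\sgn F(l_i)$. The raising and lowering terms of $KB^A$ therefore have equal real coefficients. This gives \eqref{herm}.

\section{Reduction to the light-cone gauge}\label{aD}

Here we prove Statement 3. We adapt the method of similarity transformations used in flat space and in string theory \cite{SZ,Siegel,AK}.

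\noinbf{Field redefinition}. We grade operators by
\be
N=\{S^-,R^+\}=\gsf+M^{+-}\,.
\ee
The operators $S^-$, $R^+$, $A$, $\theta$ have degree 0. The operators $S^I$ have degree 1, and $S^+$, $\esf$ have degree 2. Thus $Q$ equals
\be
Q_0=\theta(\Box+\partial_z^2-z^{-2}A)+S^-\partial^+
\ee
plus terms of positive degree. Since $A$ commutes with $osp(d-1,1|2)$,
\begin{align}
&\widetilde N:=\frac1{\partial^+}\{Q,R^+\}=N+N_1+N_2\,,\\
&N_1=\frac1{\partial^+}\Big(M^{+I}\partial^I+\frac1{2z}[M^{+z},A]\Big)\,,\qquad N_2=-\frac1{\partial^+}S^+\partial_\theta\,,\nonumber
\end{align}
where $N_k$ has degree $k$. Define $U=\sum_{k\geq0}U_k$ by
\be
U_{-1}=0\,,\qquad U_0=1\,,\qquad U_k=-\frac1k(N_1U_{k-1}+N_2U_{k-2})\,.
\ee
Then $\widetilde NU=UN$. The operator $U$ is invertible, has ghost number zero, and does not contain $\partial^-$.

For finite $\Lambda$ the series terminates. For infinite $\Lambda$ we take fields to be formal sums $\sum_{k\geq k_0}\Phi_k$, where $N\Phi_k=k\Phi_k$ and each $\Phi_k$ involves finitely many $V_\mu$. All our operators act on this space. The Lagrangian is a finite sum on it, because $N^\dagger=-N$ implies that only opposite degrees are paired.

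Since $Q^2=0$, the operator $\widetilde N$ commutes with $Q$. Hence $U^{-1}QU$ commutes with $N$ and equals its degree-zero part:
\be
U^{-1}QU=Q_0\,.
\ee
Both $N$ and $\widetilde N$ are anti-Hermitian, so $U^\dagger U$ also commutes with $N$. Hermitian conjugation preserves the degree, and therefore $U^\dagger U=1$. Thus $\Phi\to U\Phi$ replaces $Q$ by $Q_0$ in the action.

\noinbf{Cohomology of $S^-$}. On $\PP$ we have $S^-=\sum_i(\eta_i\alphab_i^--\alpha_i^-\bar\eta_i)$. Its anticommutator with $\sum_i(\alpha_i^+\bar\rho_i-\rho_i\alphab_i^+)$ counts the oscillators $\alpha_i^\pm,\eta_i,\rho_i$. Its cohomology on $\PP$ is therefore the space $\PP^\perp$ of polynomials in $\alpha_i^I$.

The operators $\alpha_i^I$, $\alphab_i^I$, $E_{ij}$, $\bar t_{ij}$, $t_{ij}$ commute with $S^-$ and induce their transverse versions on $\PP^\perp$. For $t_{ij}$ this holds because its non-transverse part maps $\PP^\perp$ to closed elements containing non-transverse oscillators, and such elements are exact. By \eqref{Howe} and its analogue without $\alpha_i^z$, the same is true of $\Cbf$ and $\Cbf'$.

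By \eqref{proj}, $V_\mu$ is the image of a projector which, in each degree, is a polynomial in $E_{ij}$ and $\Omega$. So $V_\mu$ is a direct summand of the complex $\PP$, and its cohomology is the image of the corresponding transverse projector. The transverse Fock product is positive, so the kernel of the transverse $\Omega$ consists of traceless polynomials. We conclude that
\be\label{coh}
H(S^-,V_\mu)=V_\mu^\perp\,,
\ee
and that $A$ induces $A_\perp$.

\noinbf{Action and equations of motion}. In the action built from $Q_0$, the field $\phi_*$ is a Lagrange multiplier imposing $S^-\phi=0$. The image of $S^-$ is orthogonal to its kernel and is preserved by $A$. The remaining action thus depends only on the class $\phi_\perp$ of $\phi$ in \eqref{coh}, and it equals \eqref{lc}.

At ghost number zero, the equation $Q_0\Phi=0$ reads
\be
S^-\phi=0\,,\qquad (\Box+\partial_z^2-z^{-2}A)\phi=\partial^+S^-\phi_*\,.
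\ee
A suitable $\phi_*$ exists precisely when $\phi_\perp$ solves the equations of \eqref{lc}. If $\phi_\perp=0$, then $\phi$ can be gauged away. After that $S^-\phi_*=0$, and $\phi_*$ is pure gauge because \eqref{coh} has no elements with $\gsf=-1$. This identifies the BRST cohomology.

\noinbf{AdS symmetries}. Let $G$ be a generator of $so(d,2)$. Each homogeneous component of $U^{-1}GU$ commutes with $Q_0$. Since $N=\{Q_0,R^+/\partial^+\}$, only the degree-zero component acts on cohomology. The algebra $so(d,2)$ is generated by $P^a$ and the transverse $K^m$, and $P^a$ commutes with $U$. It remains to consider $K^m$.

The only part of \eqref{Ka} with negative degree is $x^+M^{m-}+2\theta R^m$, which has degree $-1$. The degree-zero part of $K^m$ therefore acquires the correction $[N_1,x^+M^{m-}+2\theta R^m]$. The term with $\theta$ does not affect $\phi_\perp$, while
\be
[N_1,M^{m-}]=-\frac1{\partial^+}\Big(M^{mJ}\partial^J-\frac1{2z}[M^{zm},A]+M^{-+}\partial^m\Big)\,.
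\ee
As $\gsf$ and $M^{+-}$ vanish on \eqref{coh}, the induced generator is
\be
K^m=-\half x^Bx^B\partial^m+x^m\Big(x^B\partial^B+\frac{d-1}2\Big)+M^{mJ}x^J-\frac{x^+}{\partial^+}\Big(M^{mJ}\partial^J-\frac{[M^{zm},A_\perp]}{2z}\Big)\,.
\ee
On solutions, this is the generator in Eqs.~(2.11), (2.15) of Ref.\cite{M03}, where $d$ denotes our $d+1$.

\section{Matching with the Fierz--Pauli equations}\label{aE}

Consider the massive multiplet \eqref{mult} with irrational $p$. Fix a real boundary momentum with $k^+\neq0$, and let $\nu$ be the dimension of the $O(d)$ module $\sbf$. By Statement 3, the cohomology at ghost number zero is the solution space of $\nu$ second-order equations in $z$. It has dimension $2\nu$. It suffices to find $2\nu$ solutions of \eqref{FP} that are independent in cohomology.

Let $\varphi_0(\alpha_i^a)$ be a traceless $O(d-1,1)$ tensor with symmetry $\sbf$. We look for solutions of the form
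\be\label{ser}
\varphi^\pm=e^{ikx}z^{\frac d2\pm p}\sum_{m\geq0}z^m\varphi_m\,.
\ee
By \eqref{DP}, the equation $\DD\varphi^\pm=0$ is a recursion in which $\varphi_m$ is multiplied by $m(m\pm2p)+\Cbf_L'-\sum_is_i(s_i+d-2i)$. For $m=0$ this operator annihilates $\varphi_0$. For $m\geq1$ it is invertible, since $\Cbf_L'$ has integer eigenvalues. So $\varphi_0$ determines a unique series, which converges because $z=0$ is a regular singular point and the only finite singular point.

By \eqref{Lich}, the divergences $\alphab_i^A\nabla^A\varphi^\pm$ are also annihilated by $\DD$. They are series of the form \eqref{ser} with leading coefficient $\alphab_i^aM^{za}\varphi_0$, which vanishes because $\varphi_0$ is traceless. The same recursion then shows that the divergences vanish. We have thus found $2\nu$ solutions of \eqref{FP}.

Hermiticity of $\QQ$ defines a local sesquilinear expression $\WW$ by
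\be
z^{-d-1}\int d\theta\,\big(\Phi_1^\dagger K\QQ\Phi_2-(\QQ\Phi_1)^\dagger K\Phi_2\big)=\partial_z\WW(\Phi_1,\Phi_2)\,.
\ee
On solutions, $\WW$ is independent of $z$. It vanishes if $\Phi_2=\QQ\,\Xi$, because $\Xi$ can be set to zero near one value of $z$ without being changed near another. So $\WW$ is defined on cohomology. For two of the solutions \eqref{ser}, it equals $z^{1-d}(\varphi^\dagger\partial_z\varphi'-\partial_z\varphi^\dagger\varphi')$ up to a sign. Expanding at small $z$, we see that it vanishes for equal signs in \eqref{ser} and equals $\pm2p\,\varphi_0^\dagger\varphi_0'$ for opposite signs. This pairing is non-degenerate, so the $2\nu$ solutions are independent in cohomology.

\end{document}
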